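\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Polynomial frames on the sphere with dimension-free constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Dai characterized the Hardy spaces $H^p(\sph)$, $0<p<\infty$, by the coefficients in a Parseval frame of zonal polynomials, with constants that depend on $d$. We show that the window and the degree of the cubature in his construction can be chosen so that the characterization persists for all $p$ and becomes dimension-free for $p>1$. Simultaneously for all $1<p<\infty$, the unconditional constant of the frame and the constants for its square function over caps are at most $(1+\eps)(p^*-1)$, where $p^*=\max\{p,p/(p-1)\}$. No Parseval frame has unconditional constant below $p^*-1$. We also prove that dimension-free constants are impossible for $0<p\le1$, whatever the frame, and for every $p\ne2$ if the bandwidth of the window stays bounded.
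\end{abstract}
\maketitle

\section{Introduction and summary of main results}

\subsection{Notation and basic facts}
Let $d\ge3$ and $n=d-1$. The unit sphere $\sph\subset\R^d$ carries the geodesic distance $\rho$ and the invariant probability measure $\sigma$. We write $|E|=\sigma(E)$, and $B(x,r)$ is the closed cap with center $x$ and radius $r$. Let $\Pi_N$ be the space of spherical polynomials of degree at most $N$. Let $Y_k$ be the orthogonal projection onto the spherical harmonics of degree $k$, and $P_k(x\cdot y)$ its kernel. For a function $m$ on $[0,\infty)$ put
\[
m(\Lambda)f=\sum_{k\ge0}m(k)Y_kf .
\]
If $m$ is defined only on $(0,\infty)$, we set $m(0)=0$. The Poisson semigroup is $e^{-t\Lambda}$, and the Hardy space $H^p$, $0<p<\infty$, consists of the distributions with
\[
\|f\|_{H^p}=\Bigl\|\sup_{t>0}|e^{-t\Lambda}f|\Bigr\|_p<\infty .
\]
For $1<p<\infty$ let $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. In this range $\|f\|_p\le\|f\|_{H^p}\le p'\|f\|_p$ in every dimension, by the theorems of Rota and Doob (see \cite[Ch.~IV]{S}).

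The \emph{unconditional constant} $U_p$ of a Parseval frame $\{\psi_i\}$ of $L^2(\sph)$ is the least constant such that
\[
\sum_i|\ip f{\psi_i}|\,|\ip g{\psi_i}|\le U_p\|f\|_p\|g\|_{p'}
\]
for all bounded $f,g$. Equivalently, it is the supremum of the $L^p$ norms of the operators $f\mapsto\sum c_i\ip f{\psi_i}\psi_i$ with $|c_i|\le1$.

\subsection{Polynomial frames on $\sph$}
A \emph{window of bandwidth $A$} is a nonnegative $C^\infty$ function $\phi$, supported in $[1/A,1]$, with
\begin{equation}\label{window}
\sum_{j\in\Z}\phi(2^{-j}t)^2=1,\qquad t>0 .
\end{equation}
Fix an integer $L\ge4$. For each $j\ge1$ take a cubature formula with nonnegative weights that is exact on $\Pi_{2^{j+L}}$ and has $c_d2^{-j-L}$-separated nodes. Such formulas exist; see \cite[Theorem A]{D}. Let $\cB_j$ be the set of caps of radius $\pi2^{-j}$ centered at the nodes. If $B\in\cB_j$ has center $x_B$, with weight $\lambda_B$, put
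\begin{equation}\label{frame}
\psi_B(x)=\sqrt{\lambda_B}\,G_j(x\cdot x_B),\qquad G_j=\sum_k\phi(2^{-j}k)P_k .
\end{equation}
Let $\cB_0$ consist of the single cap $B=\sph$, with $\psi_B=1$, and let $\cB=\bigcup_{j\ge0}\cB_j$. By exactness of the cubature,
\begin{equation}\label{level}
\sum_{B\in\cB_j}\ip f{\psi_B}\psi_B=\phi(2^{-j}\Lambda)^2f,\qquad j\ge1,
\end{equation}
so $\{\psi_B\}$ is a Parseval frame. For a sequence $a=\{a_B\}$ define
\[
S(a)=\Bigl(\sum_B|a_B|^2|B|^{-1}\chi_B\Bigr)^{1/2},\qquad
S_\psi(a)=\Bigl(\sum_B|a_B\psi_B|^2\Bigr)^{1/2}.
\]
When $a_B=\ip f{\psi_B}$ we write $Sf$ and $S_\psi f$.

This construction, with $A=L=4$, is that of Dai, who proved the following for his frames \cite[Theorem 1.1]{D}.

\begin{thmA}
Let $0<p<\infty$. The frame expansion of every $f\in H^p$ converges unconditionally to $f$ in $H^p$, and
\[
\|f\|_{H^p}\asymp\|S_\psi f\|_p\asymp\|Sf\|_p .
\]
If $S_\psi(a)$ or $S(a)$ belongs to $L^p$, then $\sum a_B\psi_B$ converges unconditionally in $H^p$, and
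\[
\Bigl\|\sum_B a_B\psi_B\Bigr\|_{H^p}\le C_1\|S_\psi(a)\|_p\le C_2\|S(a)\|_p .
\]
All the constants depend on $d$, $p$ and $\phi$.
\end{thmA}

Frames of this type are called needlets. Narcowich, Petrushev and Ward \cite{NPW} used them to characterize the Besov and Triebel--Lizorkin spaces on the sphere. Related frames were later obtained on compact homogeneous manifolds \cite{GP}, on Dirichlet spaces \cite{KP} and on Riemannian manifolds \cite{BDK}. To our knowledge, the $L^p$ bounds in this literature all depend on the dimension or on the doubling constant when $p\neq2$, and the best possible unconditional constant of a needlet frame has not been determined. These are the two points we address.

\subsection{Summary of main results}
Our main theorem retains all of Theorem A and, for $p>1$, gives explicit constants that do not depend on $d$.

\begin{thm}\label{main}
For every $d\ge3$ and $\eps>0$ there are a window $\phi$ and an integer $L$ such that the following holds for every choice of the cubature formulae. The frame \eqref{frame} satisfies the conclusions of Theorem A for all $0<p<\infty$. Moreover, for all $1<p<\infty$, with
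\[
C_p=(1+\eps)(p^*-1),
\]
we have
\begin{gather}
U_p\le C_p,\label{unc}\\
C_p^{-1}\|f\|_p\le\|Sf\|_p\le C_p\|f\|_p,\qquad f\in L^p,\label{sq}\\
\Bigl\|\sum_Ba_B\psi_B\Bigr\|_p\le C_p\|S(a)\|_p .\label{syn}
\end{gather}
\end{thm}

The next three results show in what sense this is best possible. The first concerns the constant.

\begin{thm}\label{lower}
Every Parseval frame of $L^2(\sph)$ satisfies $U_p\ge p^*-1$ for $1<p<\infty$. Hence, in every dimension, the infimum of $U_p$ over the frames \eqref{frame} equals $p^*-1$.
\end{thm}

The number $p^*-1$ is the unconditional constant of the Haar system, found by Burkholder \cite{B}. Theorem \ref{lower} adapts to frames the classical observation, going back to Olevskii \cite{O}, that no basis is better than the Haar system in this respect.

The bandwidth of the window in Theorem \ref{main} depends on $d$. This cannot be avoided.

\begin{thm}\label{band}
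Fix $A$ and $1<p<\infty$, $p\ne2$. For each $d$ take any frame \eqref{frame} whose window has bandwidth $A$. Then $U_p\to\infty$ as $d\to\infty$.
\end{thm}

The constants of Theorem A control $U_p$. So for the frames of \cite{D} they cannot all stay bounded as $d\to\infty$, even if $\phi$ varies with $d$.

Finally, $p>1$ is exactly the range in which a dimension-free characterization exists. Below it, no square function of any kind will do.

\begin{thm}\label{hardy}
Let $0<p\le1$. For each $d$ let $V_d$ be a linear map from the spherical polynomials on $\sph$ into a space $L^p(\ell^2)$, such that
\[
\|f\|_{H^p}\le\|V_df\|_{L^p(\ell^2)}\le D_d\|f\|_{H^p}.
\]
Then $D_d\to\infty$ as $d\to\infty$.
\end{thm}

Dimension-free two-sided bounds must be stated for $S$ rather than $S_\psi$, because the latter is affected by redundancy. Indeed, applying the cubature formula to the square of the reproducing kernel of $\Pi_{2^{j+3}}$ gives, for $B\in\cB_j$,
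\[
\|\psi_B\|_2^2\le\frac{\dim\Pi_{2^j}}{\dim\Pi_{2^{j+3}}}\longrightarrow8^{1-d}\qquad(j\to\infty).
\]
Thus $\|S_\psi f\|_2/\|f\|_2$ can be exponentially small in $d$, for every window.

We do not know whether a frame \eqref{frame} can satisfy \eqref{unc} with $\eps=0$ for $p\ne2$. We do not claim that the constants in \eqref{sq} and \eqref{syn} are optimal, and we do not estimate $A$ and $L$.

The proof of Theorem \ref{main} uses the Gundy--Varopoulos method \cite{GV} of representing operators as projections of martingale transforms; see \cite{A} for Riesz transforms on spheres. The usual dimension-free bilinear inequalities, as in \cite{DV}, involve the full gradient of the harmonic extension of $f$. Only the normal derivative is given by a zonal kernel, and it carries half of the energy. We replace the normal motion by a Bessel process of dimension close to $2$, for which the normal derivative carries almost all of the energy. Bessel processes were used in this method, for multiplier theorems, by Ba\~nuelos, Baudoin, Chen and Sire \cite{BBCS}. We also replace $\Lambda$ by a small power of $\Lambda$. This makes the window vary so slowly that the passage to dyadic scales is a small perturbation, uniformly in $p$.

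Section 2 collects four lemmas, and Section 3 contains the martingale arguments. The window is constructed in Section 4. Theorem \ref{main} is proved in Section 5, and Theorems \ref{lower}--\ref{hardy} in Section 6.

\section{Four lemmas}

The results of this section are known or routine. Let $\cC$ be the space of $C^\infty$ functions on $[0,\infty)$ that are supported in $[0,2]$ and constant on $[0,1/2]$. Fix $\eta\in\cC$ with $0\le\eta\le1$ and $\eta=1$ on $[0,1]$, and put $\beta(t)=\eta(t)-\eta(2t)$.

\begin{lem}\label{kernel}
For each $\ell>0$ there are $\nu$ and $C$, depending only on $d$ and $\ell$, such that for $\varphi\in\cC$ and $i\ge0$ the kernel $K(x,y)$ of $\varphi(2^{-i}\Lambda)$ satisfies
\[
|K|+2^{-i}|\nabla_yK|+4^{-i}|\nabla_x\nabla_yK|
\le C\|\varphi\|_{C^\nu}\,2^{in}\bigl(1+2^i\rho(x,y)\bigr)^{-\ell}.
\]
\end{lem}

\begin{proof}
For fixed $\varphi$ this follows from \cite[Lemma 2.2]{D} and the chain rule. The uniform boundedness principle in the Fr\'echet space $\cC$ gives the dependence on $\varphi$.
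\end{proof}

Pairing with unit vectors extends the lemma to $\varphi$ with values in a Hilbert space. It also applies to any $\varphi\in C_c^\infty(0,\infty)$, with a constant depending on $\varphi$, since such a function is a finite sum of dyadic dilates of members of $\cC$.

From now on $\nu$ is the order that corresponds to $\ell=n+1$. If $\varphi\in\cC$ and $\|\varphi\|_{C^\nu}\le1$, integration gives
\begin{equation}\label{L1}
\begin{aligned}
\int_{\rho(x,y)\ge r}|K(x,y)|\,d\sigma(x)&\le C\min\{1,(2^ir)^{-1}\},\\
\int_{\sph}|K(x,y)-K(x,z)|\,d\sigma(x)&\le C\min\{1,2^i\rho(y,z)\}.
\end{aligned}
\end{equation}
These bounds also hold for $i<0$, because then $K$ is the constant $\varphi(0)$.

\begin{lem}\label{CZ}
Let $T$ be an operator of norm at most $\kappa$ between $L^2$ spaces of Hilbert space valued functions on $\sph$. Suppose that both $T$ and $T^*$ satisfy
\begin{equation}\label{Hor}
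\int_{\sph\setminus B(z,3r)}|Tb|\,d\sigma\le\kappa\|b\|_1
\end{equation}
whenever $b$ has mean zero and is supported in $B(z,r)$. Then $\|T\|_{L^p\to L^p}\le C_d\,\kappa\,p^*$ for $1<p<\infty$.
\end{lem}

This is the Calder\'on--Zygmund theorem (see \cite{CW}), with the constant supplied by Marcinkiewicz interpolation and duality. Condition \eqref{Hor} holds in particular if $T=\sum_iT_i$ and the kernel of $T_i$ satisfies \eqref{L1}, because $\sum_i\min\{2^ir,(2^ir)^{-1}\}\le4$.

The third lemma is Wang's continuous-time form \cite[Theorem 1]{W} of Burkholder's inequality. Here $[M]$ denotes quadratic variation, with $[M]_0=|M_0|^2$.

\begin{lem}\label{BW}
Let $M$ and $Z$ be c\`adl\`ag Hilbert space valued martingales such that $[M]_t-[Z]_t$ is nonnegative and nondecreasing. Then
\[
\sup_t\|Z_t\|_p\le(p^*-1)\sup_t\|M_t\|_p,\qquad1<p<\infty .
\]
\end{lem}

\begin{lem}\label{cub}
Given $d$ and $\eps>0$, for all sufficiently large $L$ we have
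\[
\sum_{B\in\cB_j}\lambda_B|B|^{-1}\chi_B(x)\le1+\eps,\qquad x\in\sph,\ j\ge1 .
\]
\end{lem}

\begin{proof}
Let $r=\pi2^{-j}$ and $0<\delta<1$. Let $K$ be the kernel of $\eta(2^{2-j-L}\Lambda)$, and put $J(y,z)=K(y,z)^2/\|K(y,\cdot)\|_2^2$. The denominator is independent of $y$ and is at least $c_d2^{(j+L)n}$. By Lemma \ref{kernel}, the nonnegative polynomial
\[
Q(y)=\int_{B(x,(1+\delta)r)}J(y,z)\,d\sigma(z)\in\Pi_{2^{j+L}}
\]
is at least $1-C_d\delta^{-1}2^{-L}$ on $B(x,r)$. The cubature formula therefore gives
\[
(1-C_d\delta^{-1}2^{-L})\sum_{x_B\in B(x,r)}\lambda_B\le\int Q\,d\sigma=|B(x,(1+\delta)r)|\le(1+\delta)^n|B(x,r)| .
\]
Take $\delta$ small and then $L$ large.
\end{proof}

\section{Two martingale inequalities}

In this section and the next, $f$ and $g$ are spherical polynomials and $1<p<\infty$.

For $0<\alpha\le1$, the semigroup $e^{-t\Lambda^\alpha}$ is subordinate to the Poisson semigroup, so it is a symmetric Markov and Feller semigroup. Let $X^\alpha_t$ be the associated c\`adl\`ag process with initial law $\sigma$. Then $X_t^\alpha$ has law $\sigma$ for every $t$.

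Fix $0<s<1/2$ and put
\[
\Phi(y)=\frac{2^{1-s}}{\Gamma(s)}\,y^sK_s(y),\qquad\text{so that}\qquad
\Phi'(y)=-\frac{2^{1-s}}{\Gamma(s)}\,y^sK_{1-s}(y)<0,
\]
where $K_s$ is the modified Bessel function. We have $\Phi(0)=1$ and $\Phi''+\frac{1-2s}y\Phi'=\Phi$. Hence $\Psi(w)=\Phi(e^w)$ satisfies
\[
\Psi''-2s\Psi'=e^{2w}\Psi .
\]
Let $I=\int_\R\Psi'^2\,dw$ and $I_0=\int_\R e^{2w}\Psi^2\,dw$. Multiplying the equation by $\Psi$ and by $\Psi'$ and integrating gives $I+I_0=s$ and $I_0=2sI$. Thus $I=s/(1+2s)$. Define
\[
h=-I^{-1/2}\,\Psi' .
\]
Then $h>0$ and $\int_\R h^2=1$. The expansions of $K_{1-s}$ at $0$ and at $\infty$ show that
\begin{equation}\label{hdecay}
|h^{(l)}(w)|\le C_{l,s}\,e^{-2s|w|},\qquad l=0,1,\dots
\end{equation}
For $0<\gamma\le1/2$ and $v\in\R$ put $h_v(t)=h(\gamma\log t-v)$.

\begin{lem}\label{bilinear}
For $0<\gamma\le1/2$,
\[
|Y_0f|\,|Y_0g|+\frac1{1+2s}\int_\R\int_{\sph}|h_v(\Lambda)f|\,|h_v(\Lambda)g|\,d\sigma\,dv
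\le(p^*-1)\|f\|_p\|g\|_{p'} .
\]
\end{lem}

\begin{proof}
Let $X=X^{2\gamma}$, and let $W$ be an independent Brownian motion. Let $y_t$ solve
\[
dy_t=\sqrt2\,dW_t+\frac{1-2s}{y_t}\,dt,\qquad y_0>0,
\]
up to the time $\tau$ at which it hits $0$. Up to a scaling this is a Bessel process of dimension $2-2s$, so $\tau<\infty$ almost surely. Its scale function is $y^{2s}/(2s)$ and its speed measure is $y^{1-2s}dy$. Hence, for $F\ge0$,
\begin{equation}\label{green}
\E\int_0^\tau F(y_t)\,dt=\frac1{2s}\int_0^\infty F(y)\min\{y,y_0\}^{2s}y^{1-2s}\,dy .
\end{equation}

The function $u(x,y)=\sum_k\Phi(yk^\gamma)Y_kf(x)$ is bounded and continuous, and it satisfies
\[
\Bigl(\partial_y^2+\frac{1-2s}y\partial_y\Bigr)u=\Lambda^{2\gamma}u,\qquad u(\cdot,0)=f .
\]
The martingales $N^k_t=Y_kf(X_t)+k^{2\gamma}\int_0^tY_kf(X_r)\,dr$ are independent of $W$, so $[N^k,W]=0$. Put $M_t=u(X_{t\wedge\tau},y_{t\wedge\tau})$. By It\^o's product formula,
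\[
M_t=M_0+\sqrt2\int_0^{t\wedge\tau}\partial_yu(X_{r-},y_r)\,dW_r+\sum_k\int_0^{t\wedge\tau}\Phi(y_rk^\gamma)\,dN^k_r .
\]
Thus $M$ is a bounded martingale with $M_\infty=f(X_\tau)$. Since $\tau$ is independent of $X$, we have $\|M_\infty\|_p=\|f\|_p$. Define $\tilde u$ and $\tilde M$ from $g$ in the same way.

Choose a unimodular Borel function $c(x,y)$ with $c\,\partial_yu\,\overline{\partial_y\tilde u}\ge0$, and a unimodular number $c_0$ with $c_0\E(M_0\overline{\tilde M_0})\ge0$. Set
\[
Z_t=c_0M_0+\sqrt2\int_0^{t\wedge\tau}(c\,\partial_yu)(X_{r-},y_r)\,dW_r .
\]
Then $[M]-[Z]$ is the quadratic variation of the sum over $k$ above. By Lemma \ref{BW} and H\"older's inequality,
\begin{align*}
(p^*-1)\|f\|_p\|g\|_{p'}&\ge\E\bigl(Z_\infty\overline{\tilde M_\infty}\bigr)\\
&=|\ip{u(\cdot,y_0)}{\tilde u(\cdot,y_0)}|+2\,\E\int_0^\tau\bigl(|\partial_yu|\,|\partial_y\tilde u|\bigr)(X_r,y_r)\,dr .
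\end{align*}
Let $y_0\to\infty$. The first term tends to $|Y_0f||Y_0g|$. By independence, \eqref{green} and monotone convergence, the second tends to
\[
\frac1s\int_0^\infty\int_{\sph}|y\partial_yu|\,|y\partial_y\tilde u|\,d\sigma\,\frac{dy}y .
\]
Finally, $y\partial_yu=-I^{1/2}h_v(\Lambda)f$ when $y=e^{-v}$, and $I/s=1/(1+2s)$.
\end{proof}

The next lemma is a vector-valued version of Stein's theorem on multipliers of Laplace transform type \cite[Ch.~IV]{S}.

\begin{lem}\label{laplace}
Let $\mathbf a:(0,\infty)\to\ell^2$ be continuous with $|\mathbf a|\le1$, and let $\tilde{\mathbf a}(t)=\int_0^\infty\mathbf a(t/r)e^{-r}dr$. Then
\[
\bigl\|\bigl(|Y_0f|^2+|\tilde{\mathbf a}(\Lambda)f|^2\bigr)^{1/2}\bigr\|_p\le(p^*-1)\|f\|_p .
\]
\end{lem}

\begin{proof}
Let $X=X^1$ and $T>0$. The process $M_t=(e^{-(T-t)\Lambda}f)(X_t)$, $0\le t\le T$, is a martingale. By Lemma \ref{BW}, the $\mathbb C\oplus\ell^2$-valued variable
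\[
Z=\Bigl(M_0,\ \int_0^T\mathbf a\Bigl(\frac1{2(T-t)}\Bigr)\,dM_t\Bigr)
\]
satisfies $\|Z\|_p\le(p^*-1)\|f\|_p$.

If $g$ is a spherical harmonic of degree $k$ and $\tilde M$ is its martingale, then $\E(M_t\overline{\tilde M_t})=e^{-2k(T-t)}\ip fg$. Hence
\[
\E\bigl(Z\,\overline{g(X_T)}\bigr)=\ip fg\Bigl(e^{-2kT},\ \int_0^{2kT}\mathbf a(k/r)e^{-r}dr\Bigr).
\]
Therefore the function $\E(Z\mid X_T=x)$ converges uniformly to $(Y_0f,\tilde{\mathbf a}(\Lambda)f)$ as $T\to\infty$. Conditional expectation is a contraction on $L^p$, and the lemma follows.
\end{proof}

\section{Construction of the window}

We must replace the continuous family $h_v$ by the dyadic dilates of a compactly supported function. The next lemma controls the error. It is essential that its constant does not depend on $\gamma$ and is linear in $p^*$.

Write $\mathcal D=t\frac d{dt}$. For a measurable family $m=(m_v)_{v\in\R}$ of real $C^\infty$ functions on $(0,\infty)$, define
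\[
\|m\|_{(\gamma)}=\sup_{v,t}\,e^{s|\gamma\log t-v|}\Bigl(|m_v(t)|+\gamma^{-1}\max_{1\le l\le\nu}|\mathcal D^lm_v(t)|\Bigr).
\]

\begin{lem}\label{perturb}
For $0<\gamma\le1/2$,
\[
\int_\R\int_{\sph}|m_v(\Lambda)f|\,|\tilde m_v(\Lambda)g|\,d\sigma\,dv
\le C_{d,s}\,p^*\,\|m\|_{(\gamma)}\|\tilde m\|_{(\gamma)}\|f\|_p\|g\|_{p'} .
\]
\end{lem}

\begin{proof}
Assume that $\|m\|_{(\gamma)}=\|\tilde m\|_{(\gamma)}=1$. In this proof constants depend only on $d$ and $s$. It suffices to bound by $Cp^*$ the $L^p$ norm of
\[
T=\int_{-V}^VT_v\,dv,\qquad T_v=\tilde m_v(\Lambda)\,c_v\,m_v(\Lambda),
\]
for every $V>0$ and every measurable function $c_v(x)$ with $|c_v(x)|\le1$. Since $\int_\R m_v(k)^2dv\le1/s$, and likewise for $\tilde m$, the $L^2$ norm of $T$ is at most $1/s$. The adjoint of $T$ has the same form. By Lemma \ref{CZ}, it remains to verify \eqref{Hor}.

Summation by parts gives $m_v(t)=\sum_{i\in\Z}\varphi_{v,i}(2^{-i}t)$ for all $t\ge0$, where
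\[
\varphi_{v,i}(t)=\bigl(m_v(2^it)-m_v(2^i)\bigr)\beta(t)+\bigl(m_v(2^i)-m_v(2^{i+1})\bigr)\eta(t).
\]
With $q=\gamma\log2$ we have
\[
\varphi_{v,i}\in\cC,\qquad\|\varphi_{v,i}\|_{C^\nu}\le C\gamma e^{-s|iq-v|}.
\]
Fix $r>0$ and put $v_0=\gamma\log(1/r)$. Then
\[
\min\{1,(2^ir)^{\pm1}\}\le(2^ir)^{\pm s\gamma/2}=e^{\pm s(iq-v_0)/2},
\qquad
\sum_{i\in\Z}\gamma e^{-s|iq-v|/2}\le C .
\]
We now sum \eqref{L1} over $i$. It follows that the kernel $K_v$ of $m_v(\Lambda)$ satisfies
\begin{align}
\int_{\sph}|K_v(x,y)|\,d\sigma(x)&\le C,\label{k1}\\
\int_{\rho(x,y)\ge r}|K_v(x,y)|\,d\sigma(x)&\le Ce^{-s(v-v_0)/2},\label{k2}\\
\int_{\sph}|K_v(x,y)-K_v(x,z)|\,d\sigma(x)&\le Ce^{s(v-v_0)/2}\quad\text{if }\rho(y,z)\le r.\label{k3}
\end{align}
The same bounds hold for the kernel of $\tilde m_v(\Lambda)$.

Let $b$ have mean zero and support in $B(z,r)$. By \eqref{k3} and \eqref{k1},
\[
\|T_vb\|_1\le Ce^{s(v-v_0)/2}\|b\|_1 .
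\]
Next split $m_v(\Lambda)b$ into its parts inside and outside $B(z,2r)$. For the inner part use \eqref{k1} for $m$ and \eqref{k2} for $\tilde m$. For the outer part use \eqref{k2} for $m$ and \eqref{k1} for $\tilde m$. This gives
\[
\int_{\sph\setminus B(z,3r)}|T_vb|\,d\sigma\le Ce^{-s(v-v_0)/2}\|b\|_1 .
\]
Integrating the first estimate over $v\le v_0$ and the second over $v>v_0$ proves \eqref{Hor}.
\end{proof}

\begin{lem}\label{semi}
Given $d$ and $\eps>0$, there is a nonnegative $\phi_0\in C_c^\infty(0,\infty)$ satisfying \eqref{window} such that the operators $Q_i=\phi_0(2^{-i}\Lambda)$ satisfy, for all $1<p<\infty$,
\begin{gather}
|Y_0f|\,|Y_0g|+\sum_{i\in\Z}\int|Q_if|\,|Q_ig|\,d\sigma\le(1+\eps)(p^*-1)\|f\|_p\|g\|_{p'},\label{semi1}\\
\Bigl\|\Bigl(|Y_0f|^2+\sum_{i\in\Z}|Q_if|^2\Bigr)^{1/2}\Bigr\|_p\le(1+\eps)(p^*-1)\|f\|_p .\label{semi2}
\end{gather}
\end{lem}

\begin{proof}
Assume $\eps<1$ and take $s=\eps/4$. Let $0<\delta<1$. By \eqref{hdecay}, truncating and normalizing $h$ produces a nonnegative $\theta\in C_c^\infty(\R)$ with
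\[
\int_\R\theta^2=1,\qquad|(\theta-h)^{(l)}(w)|\le\delta e^{-s|w|}\quad(0\le l\le\nu).
\]
Below, the $O$-terms refer to $\gamma\to0$ with $\theta$ fixed. Let $q=\gamma\log2$ and
\[
\Omega(t)=q\sum_{i\in\Z}\theta(\gamma\log t-iq)^2 .
\]
This is a $1$-periodic function of $\log_2t$. Its Fourier coefficients are the values of the Fourier transform of $\theta^2$ on $(2\pi/q)\Z$. Hence $\mathcal D^l(\Omega-1)=O(\gamma^2)$ for every $l\ge0$, uniformly in $t$. For small $\gamma$ define
\[
\phi_0(t)=q^{1/2}\,\theta(\gamma\log t)\,\Omega(t)^{-1/2}.
\]
This function satisfies \eqref{window}.

To prove \eqref{semi1}, put $m_v(t)=q^{-1/2}\phi_0(2^{-i}t)$ for $iq\le v<(i+1)q$. Then
\[
\sum_i\int|Q_if|\,|Q_ig|\,d\sigma=\int_\R\int|m_v(\Lambda)f|\,|m_v(\Lambda)g|\,d\sigma\,dv .
\]
The family $m_v(t)=\theta(\gamma\log t-iq)\Omega(t)^{-1/2}$ differs from $\theta(\gamma\log t-v)$ by $O(\gamma)$ in the norm $\|\cdot\|_{(\gamma)}$. So for small $\gamma$,
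\[
\|(m_v-h_v)_v\|_{(\gamma)}\le2\delta+O(\gamma)\le3\delta,\qquad\|(h_v)_v\|_{(\gamma)}\le C_s .
\]
By Lemmas \ref{bilinear} and \ref{perturb}, the left side of \eqref{semi1} is at most
\[
\bigl((1+2s)(p^*-1)+C_{d,s}\,\delta\,p^*\bigr)\|f\|_p\|g\|_{p'} .
\]
Since $p^*\le2(p^*-1)$, we can fix $\delta$, and with it $\theta$, so that \eqref{semi1} holds for all $p$ and all small $\gamma$.

To prove \eqref{semi2}, put $\mathbf a(t)=(\phi_0(2^{-i}t))_{i\in\Z}$, which is a unit vector in $\ell^2$. For $l\ge1$ the vector $\mathcal D^l\mathbf a(t)$ has $O(1/\gamma)$ nonzero entries, each of size $O(\gamma^{3/2})$. Thus $|\mathcal D^l\mathbf a|=O(\gamma)$. With $\tilde{\mathbf a}$ as in Lemma \ref{laplace} and $\mathbf b=\mathbf a-\tilde{\mathbf a}$, we get $|\mathcal D^l\mathbf b|=O(\gamma)$ for $l\ge1$. Also
\[
|\mathbf b(t)|\le\sup|\mathcal D\mathbf a|\int_0^\infty|\log r|\,e^{-r}dr=O(\gamma).
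\]
Write $\mathbf b(\Lambda)=\sum_{i\ge0}\mathbf b(\Lambda)\beta(2^{-i}\Lambda)$. By \eqref{L1} and Lemma \ref{CZ}, its norm from $L^p$ to $L^p(\ell^2)$ is at most $C_{d,\theta}\,\gamma p^*$. Together with Lemma \ref{laplace}, this gives \eqref{semi2} for small $\gamma$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\phi_0$ and $Q_i$ be as in Lemma \ref{semi}. To pass from integrals to sums over the nodes we use
\[
Q_i^\sharp f(x)=\max_{\rho(x,y)\le\pi2^{-i}}\ \max_e\,\max\bigl\{|Q_if(y)|,\ 2^{-i}|\partial_eQ_if(y)|\bigr\},
\]
where $e$ runs over the unit tangent vectors at $y$.

\begin{lem}\label{local}
There is $C=C(d,\phi_0)$ such that, for spherical polynomials $f,g$ and $1<p<\infty$,
\[
\sum_i\int Q_i^\sharp f\,Q_i^\sharp g\,d\sigma\le Cp^*\|f\|_p\|g\|_{p'},\qquad
\Bigl\|\Bigl(\sum_i(Q_i^\sharp f)^2\Bigr)^{1/2}\Bigr\|_p\le Cp^*\|f\|_p .
\]
\end{lem}

\begin{proof}
We have $Q_i=0$ for $i$ below some index depending on $\phi_0$. For every other $i$ choose a maximal $2^{-i}$-separated set $\Xi_i\subset\sph$. For $\xi\in\Xi_i$ we can write
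\[
\max_{B(\xi,2^{-i})}Q_i^\sharp f=2^{in/2}|\ip f{\kappa_{i,\xi}}| .
\]
Here $2^{in/2}\kappa_{i,\xi}$ is either $K(y,\cdot)$ or $2^{-i}\partial_eK(y,\cdot)$, where $K$ is the kernel of $Q_i$ and $\rho(y,\xi)\le5\cdot2^{-i}$. By Lemma \ref{kernel},
\[
|\kappa_{i,\xi}(x)|+2^{-i}|\nabla\kappa_{i,\xi}(x)|\le C2^{in/2}\bigl(1+2^i\rho(x,\xi)\bigr)^{-n-1},
\]
with $C$ independent of $f$. Two such functions are orthogonal if their levels differ by more than a fixed number. By Schur's test their Gram matrix is bounded on $\ell^2$.

Define $\tilde\kappa_{i,\xi}$ from $g$ in the same way, and put $\zeta_{i,\xi}=2^{in/2}(2-2^i\rho(\cdot,\xi))_+$. For $|c_{i,\xi}|\le1$, the operators
\[
T_1u=\sum_{i,\xi}c_{i,\xi}\ip u{\kappa_{i,\xi}}\tilde\kappa_{i,\xi},\qquad
T_2u=\bigl(\ip u{\kappa_{i,\xi}}\zeta_{i,\xi}\bigr)_{i,\xi}
\]
are then bounded from $L^2$ to $L^2$ and to $L^2(\ell^2)$, respectively. The level $i$ part of each kernel satisfies \eqref{L1} in both variables. By Lemma \ref{CZ}, both operators have $L^p$ norm at most $Cp^*$.

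The first expression in the lemma is at most $C\ip{T_1f}g$ for suitable $c_{i,\xi}$. The second is at most $\|T_2f\|_{L^p(\ell^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $L$ from Lemma \ref{cub}. Put $\phi(t)=\phi_0(2^Rt)$, where the positive integer $R$ is so large that $\phi$ is supported in $(0,1]$. Then $\phi$ is a window, $\phi(2^{-j}\Lambda)=Q_{j-R}$, and $Q_i=0$ for $i\le-R$.

We first prove \eqref{unc}--\eqref{syn}. Let $f,g$ be spherical polynomials. If $j\ge1$, $i=j-R$ and $x\in B\in\cB_j$, then
\[
|\ip f{\psi_B}|=\sqrt{\lambda_B}\,|Q_if(x_B)|\le\sqrt{\lambda_B}\,F_i(x),\qquad
F_i:=|Q_if|+\pi2^{-R}Q_i^\sharp f .
\]
Define $\tilde F_i$ from $g$ in the same way. Since $|B|^{-1}\chi_B$ has integral $1$, Lemma \ref{cub} gives
\begin{gather*}
\sum_B|\ip f{\psi_B}|\,|\ip g{\psi_B}|\le(1+\eps)\Bigl(|Y_0f||Y_0g|+\sum_i\int F_i\tilde F_i\,d\sigma\Bigr),\\
(Sf)^2\le(1+\eps)\Bigl(|Y_0f|^2+\sum_iF_i^2\Bigr).
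\end{gather*}
Apply Lemmas \ref{semi} and \ref{local}, noting that $|Q_if|\le Q_i^\sharp f$. We obtain \eqref{unc} and the upper bound in \eqref{sq}, for polynomials, with the constant
\[
(1+\eps)\bigl((1+\eps)(p^*-1)+C(d,\phi_0)2^{-R}p^*\bigr).
\]
For large $R$ this is at most $(1+\eps)^3(p^*-1)$ for all $p$. As $\eps$ is arbitrary, we may replace it by $C_p$. Both inequalities extend to $f\in L^p$ and $g\in L^{p'}$ by density and Fatou's lemma.

For a finite sequence $a$, the Cauchy--Schwarz inequality gives
\[
\Bigl|\Bigl\langle\sum_Ba_B\psi_B,g\Bigr\rangle\Bigr|\le\int S(a)\,Sg\,d\sigma\le C_p\|S(a)\|_p\|g\|_{p'} .
\]
This is \eqref{syn}. Dominated convergence extends it, with unconditional convergence, to all $a$ with $S(a)\in L^p$. If $a_B=\ip f{\psi_B}$, the sum equals $f$ by \eqref{level}, and we get the lower bound in \eqref{sq}.

It remains to prove the conclusions of Theorem A. Let $0<p<\infty$. Constants may now depend on $d,p,\phi$ and $L$. We compare our frame with a frame $\{\psi^0_{B'}\}$ from \cite{D}, by the almost diagonal argument of Frazier and Jawerth \cite{FJ}.

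For a cap $B$ of level $j$ in either frame, put
\[
B^\flat=B(x_B,2^{-j-1}),\qquad\omega_B=(1+2^j\rho(\cdot,x_B))^{-\ell},
\]
where $x_B$ is arbitrary if $j=0$. Fix $0<r<\min\{1,p\}$ and $\ell>n/r$. Because the nodes are separated,
\begin{equation}\label{FS}
\sum_{B\in\cB_j}|a_B|\,\omega_B\le C\Bigl(\mathcal M\Bigl(\sum_{B\in\cB_j}|a_B|\chi_{B^\flat}\Bigr)^r\Bigr)^{1/r},
\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Two facts follow from \eqref{FS} and the Fefferman--Stein inequality. First, replacing $\chi_B$ by $\chi_{B^\flat}$ or by $\omega_B^2$ in the definition of $S$ gives an equivalent quasi-norm $\|S(\cdot)\|_p$. Second, a matrix indexed by the caps of the two frames is bounded for these quasi-norms, provided its entries are $O(\omega_B(x_{B'}))$ and vanish when the levels of $B$ and $B'$ differ by more than a fixed number.

Put $w_B=\|\psi_B\|_2\le1$. Unless $G_j=0$, we have $G_j(1)\asymp\|G_j(x\cdot{}\cdot)\|_2^2\asymp2^{jn}$. Moreover, $G_j(\cos\vartheta)$ is a trigonometric polynomial of degree at most $2^j$, and its maximum modulus is $G_j(1)$. As in \cite[Lemma 3.1]{D}, Bernstein's inequality and Lemma \ref{kernel} give
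\[
c\,w_B2^{jn/2}\chi_{B^\flat}\le|\psi_B|\le Cw_B2^{jn/2}\omega_B .
\]
Hence
\[
\|S_\psi(a)\|_p\asymp\|S(\{w_Ba_B\})\|_p\le\|S(a)\|_p .
\]
Also $|\ip{\psi_B}{\psi^0_{B'}}|\le Cw_B\,\omega_B(x_{B'})$, and this inner product vanishes when the levels differ by more than a fixed number. Theorem A for $\{\psi^0_{B'}\}$ now yields, for $f\in H^p$ and finite sequences $a$,
\[
\|Sf\|_p\le C\|f\|_{H^p},\qquad
\Bigl\|\sum_Ba_B\psi_B\Bigr\|_{H^p}\le C\|S(\{w_Ba_B\})\|_p\le C\|S_\psi(a)\|_p .
\]
Unconditional convergence follows by dominated convergence. The expansion of $f$ has sum $f$, because by \eqref{level} the two have the same spherical harmonic components. This completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{lower}, \ref{band} and \ref{hardy}}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $c<p^*-1$. The constant $p^*-1$ is sharp already for transforms of dyadic martingales by deterministic signs (\cite{B}; see \cite[Ch.~4]{HNVW}). So there are signs $\epsilon_1,\dots,\epsilon_m$ and real functions $v_l$ on $\{-1,1\}^{l-1}$ with the following property. If $r_1,\dots,r_m$ are independent Rademacher variables and
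\[
\Delta_l=v_l(r_1,\dots,r_{l-1})r_l,\qquad f=\sum_l\Delta_l,\qquad F=\sum_l\epsilon_l\Delta_l,
\]
then $\|F\|_p>c\|f\|_p$.

Let $\{\psi_i\}_{i\ge1}$ be a Parseval frame, and let $\delta>0$. Fix an infinite Rademacher sequence on $(\sph,\sigma)$. Its product with any bounded function tends weakly to $0$ in $L^2$. We can therefore select $r_1,\dots,r_m$ from this sequence inductively, together with consecutive finite intervals of indices $I_1,\dots,I_m$, so that
\[
\sum_{i\notin I_l}|\ip{\Delta_l}{\psi_i}|^2<\delta^2 .
\]
Put $c_i=\epsilon_l$ on $I_l$ and $c_i=0$ elsewhere, and let $T=\sum_ic_i\ip\cdot{\psi_i}\psi_i$. Then
\[
\|T\Delta_l-\epsilon_l\Delta_l\|_2=\Bigl\|\sum_{i\notin I_l}(c_i-\epsilon_l)\ip{\Delta_l}{\psi_i}\psi_i\Bigr\|_2\le2\delta .
\]
With $g=|F|^{p-1}\operatorname{sgn}F$ we obtain
\[
U_p\|f\|_p\|g\|_{p'}\ge|\ip{Tf}g|\ge\|F\|_p\|g\|_{p'}-2m\delta\|g\|_2 .
\]
The distributions of $f,F,g$ do not depend on $\delta$. Letting $\delta\to0$ gives $U_p\ge c$.
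\end{proof}

The last two proofs pass to the Gaussian limit. Let $\mu$ be the standard Gaussian measure on $\R$, and let $H_k$ be its monic orthogonal polynomials. The law of $\sqrt d\,x_1$ under $\sigma$ has density $c_d(1-t^2/d)_+^{(d-3)/2}$. This converges to the Gaussian density, and it is at most $Ce^{-t^2/4}$ for $d\ge6$. So its monic orthogonal polynomials $H_{k,d}$ converge to $H_k$ coefficientwise. Each $H_{k,d}(\sqrt d\,x_1)$ is a spherical harmonic of degree $k$.

For a polynomial $F=\sum c_kH_k$ put
\[
F^{(d)}(x)=\sum_kc_kH_{k,d}(\sqrt d\,x_1),\qquad F^*=\sup_{0\le r\le1}\Bigl|\sum_kr^kc_kH_k\Bigr| .
\]
By dominated convergence, for $0<p<\infty$,
\begin{equation}\label{gauss}
\|F^{(d)}\|_p\to\|F\|_{L^p(\mu)},\qquad\|F^{(d)}\|_{H^p}\to\|F^*\|_{L^p(\mu)}\qquad(d\to\infty).
\end{equation}
We shall test the limiting inequalities on the functions
\[
e_a(t)=e^{at-a^2/2}=\sum_k\frac{a^k}{k!}H_k(t),\qquad a\in\mathbb C .
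\]
Truncation of the series justifies this, since $\sum_k|a^kH_k(t)|/k!\le e^{|at|+|a|^2/2}$.

\begin{proof}[Proof of Theorem \ref{band}]
The obstruction is that uniformly bounded dilates of an Ornstein--Uhlenbeck multiplier force holomorphy; compare \cite{HMM}.

Suppose that $U_p\le C$ along a sequence $d\to\infty$. Fix $J\ge1$ and put $N=2^J/A$. By \eqref{level}, the partial sum of the frame expansion over the levels $j\le J$ is a multiplier with values in $[0,1]$. It equals $1$ for $k\le N$ and $0$ for $k\ge AN$, and its $L^p$ norm is at most $C$.

Along a subsequence these multipliers converge to some $m_J$, with the same properties. By \eqref{gauss}, the map $H_k\mapsto m_J(k)H_k$ has norm at most $C$ on $L^p(\mu)$. Apply it to $e_a$ and integrate against $e_b$. This gives
\[
\Bigl|\sum_km_J(k)\frac{(ab)^k}{k!}\Bigr|\le C\|e_a\|_{L^p(\mu)}\|e_b\|_{L^{p'}(\mu)} .
\]
Take $a=a_1+ia_2$ and $b=(p-1)a_1-ia_2$, with $a_1,a_2$ real. Then
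\[
ab=(p-1)a_1^2+a_2^2+i(p-2)a_1a_2,\qquad
\|e_a\|_{L^p(\mu)}\|e_b\|_{L^{p'}(\mu)}=e^{\operatorname{Re}(ab)} .
\]
Consequently the entire functions
\[
q_J(z)=e^{-Nz}\sum_km_J(k)\frac{(Nz)^k}{k!}
\]
are bounded by $C$ in the sector $|\operatorname{Im}z|<\frac{|p-2|}{2\sqrt{p-1}}\operatorname{Re}z$.

Now let $J\to\infty$. By the law of large numbers for Poisson variables, $q_J\to1$ on $(0,1)$ and $q_J\to0$ on $(A,\infty)$. This contradicts Montel's theorem and the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
By the Kahane--Khintchine and Minkowski inequalities, $L^p(\ell^2)$ has cotype $2$. Hence, for spherical polynomials $f_1,\dots,f_m$,
\[
\sqrt m\,\min_i\|f_i\|_{H^p}\le C(p)D_d\max_\pm\Bigl\|\sum_i\pm f_i\Bigr\|_{H^p}.
\]
Suppose that $D_d$ is bounded along a subsequence. Then \eqref{gauss} gives a constant $C$, independent of $m$, such that
\begin{equation}\label{cotype}
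\sqrt m\,\min_i\|F_i^*\|_{L^p(\mu)}\le C\max_\pm\Bigl\|\Bigl(\sum_{i=1}^m\pm F_i\Bigr)^*\Bigr\|_{L^p(\mu)}
\end{equation}
for all linear combinations $F_i$ of the functions $e_a$. Inserting the factors $r^k$ turns $e_a$ into $e_{ra}$, and $e_a(t)=e^{t^2/2}e^{-(t-a)^2/2}$.

For $p<1$ take $F_i=e_{2^i}-e_{-2^i}$. Then $F_i^*\ge|e_1-e_{-1}|$. For $a\ge0$,
\[
|e_a(t)-e_{-a}(t)|\le e^{t^2/2}\min\bigl\{2a,\ e^{-(|t|-a)^2/2}\bigr\}.
\]
Summing over $a=r2^i$ shows that $(\sum\pm F_i)^*\le Ce^{t^2/2}$, with an absolute constant $C$. This function belongs to $L^p(\mu)$, so \eqref{cotype} fails for large $m$.

For $p=1$ take $F_i=e_{a_i}$ with $a_i=m(m+i)$. Then $F_i^*(t)\ge e^{t^2/2}$ on $[0,m^2]$, so
\[
\|F_i^*\|_{L^1(\mu)}\ge m^2/\sqrt{2\pi}.
\]
If $1/m\le r\le1$, the points $ra_i$ are $1$-separated and lie in $[0,2m^2]$. If $0\le r<1/m$, they lie in $[0,2m]$. Therefore
\[
\sup_{0\le r\le1}\sum_ie^{-(t-ra_i)^2/2}\le Ce^{-\operatorname{dist}(t,[0,2m^2])^2/4}+me^{-\operatorname{dist}(t,[0,2m])^2/2}.
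\]
The integral of the right side over $\R$ is at most $Cm^2$. Thus $\|(\sum\pm F_i)^*\|_{L^1(\mu)}\le Cm^2$, and \eqref{cotype} again fails for large $m$.
\end{proof}

\begin{thebibliography}{HNVW}

\bibitem[A]{A} N. Arcozzi, Riesz transforms on compact Lie groups, spheres and Gauss space, Ark. Mat. 36 (1998), 201--231.

\bibitem[BBCS]{BBCS} R. Ba\~nuelos, F. Baudoin, L. Chen and Y. Sire, Multiplier theorems via martingale transforms, J. Funct. Anal. 281 (2021), 109188.

\bibitem[BDK]{BDK} M. Bownik, K. Dziedziul and A. Kamont, Parseval wavelet frames on Riemannian manifold, arXiv:2011.13037.

\bibitem[B]{B} D. L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms, Ann. Probab. 12 (1984), 647--702.

\bibitem[CW]{CW} R. R. Coifman and G. Weiss, Analyse harmonique non-commutative sur certains espaces homog\`enes, Lecture Notes in Math. 242, Springer, 1971.

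\bibitem[D]{D} F. Dai, Characterizations of function spaces on the sphere using frames, Trans. Amer. Math. Soc. 359 (2007), 567--589; arXiv:math/0510084.

\bibitem[DV]{DV} O. Dragi\v cevi\'c and A. Volberg, Bellman functions and dimensionless estimates of Littlewood--Paley type, J. Operator Theory 56 (2006), 167--198.

\bibitem[FJ]{FJ} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem[GP]{GP} D. Geller and I. Z. Pesenson, Band-limited localized Parseval frames and Besov spaces on compact homogeneous manifolds, arXiv:1002.3841.

\bibitem[GV]{GV} R. F. Gundy and N. Th. Varopoulos, Les transformations de Riesz et les int\'egrales stochastiques, C. R. Acad. Sci. Paris S\'er. A 289 (1979), 13--16.

\bibitem[HMM]{HMM} W. Hebisch, G. Mauceri and S. Meda, Holomorphy of spectral multipliers of the Ornstein--Uhlenbeck operator, J. Funct. Anal. 210 (2004), 101--124.

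\bibitem[HNVW]{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, Analysis in Banach Spaces, Vol. I, Springer, 2016.

\bibitem[KP]{KP} G. Kerkyacharian and P. Petrushev, Heat kernel based decomposition of spaces of distributions in the framework of Dirichlet spaces, arXiv:1210.6237.

\bibitem[NPW]{NPW} F. J. Narcowich, P. Petrushev and J. D. Ward, Decomposition of Besov and Triebel--Lizorkin spaces on the sphere, J. Funct. Anal. 238 (2006), 530--564.

\bibitem[O]{O} A. M. Olevskii, Fourier Series with Respect to General Orthogonal Systems, Springer, 1975.

\bibitem[S]{S} E. M. Stein, Topics in Harmonic Analysis Related to the Littlewood--Paley Theory, Princeton Univ. Press, 1970.

\bibitem[W]{W} G. Wang, Differential subordination and strong differential subordination for continuous-time martingales and related sharp inequalities, Ann. Probab. 23 (1995), 522--551.

\end{thebibliography}

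\end{document}
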